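\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\def\pf{\noindent{\bf Proof.\ }}
\def\eop{\hfill$\Box$\medskip}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\vac{{\bf 1}}
\def\tr{{\rm tr}}
\def\o{{\rm o}}
\def\e{{\bf e}}
\def\la{\langle}
\def\ra{\rangle}

\title{Conformal $6$-Designs and Unitary Vertex Operator Algebras
of Small Minimal Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unitary vertex operator superalgebras of minimal weight $\frac32$ or $2$
whose minimal weight space is a conformal $6$-design. No finiteness condition is
imposed: we show that the design property forces $C_2$-cofiniteness and
rationality. The resulting list consists of the first $N=1$ minimal model, the
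algebras $V_{\sqrt2E_8}^+$ and $V_{BW_{16}}^+$, algebras with the same module
weights as the shorter Moonshine module, and extremal self-dual algebras of
central charge $24$, $32$ or $40$. For central charge at most $24$, we also prove
an analog of the kissing number bound for the Griess algebra of any unitary vertex
operator algebra of minimal weight $2$. It is attained exactly by the
$6$-designs, and for $c=24$ it reads $\dim V_2\leq 196884$.
\end{abstract}

\section{Introduction}

Martinet~\cite{Mar} classified the integral lattices of minimal norm at most $4$
whose minimal vectors form a spherical $7$-design, and Lalaude-Labayle~\cite{La}
solved the corresponding problem for self-orthogonal binary codes.
H\"ohn~\cite{Ho} introduced conformal designs and took up the same question for a
unitary vertex operator superalgebra $V$ of central charge $c$ and minimal weight
$m\leq 2$ such that $V_m$ is a conformal $6$-design. His Theorem~4.1 is complete
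for $m\leq1$. For $m=\frac32$ and $\dim V_2>1$, it gives $c=16$ or $\frac{47}2$.
For $m=2$, it gives eleven possible values of $c$. Here $V$ is assumed to be
$C_2$-cofinite and rational, and a design property is also required of its modules.

The case $m=2$ has been studied further by means of Matsuo's Casimir
vectors~\cite{Mat}. Tuite~\cite{Tu} and Tuite and Van~\cite{TV} derived a modular
differential equation for the characters. This equation determines the possible
conformal weights of modules and reduces the positive values of $c$ to $8$, $16$,
$\frac{47}2$, $24$, $32$, $\frac{164}5$, $\frac{236}7$ and $40$. Arike and
Nagatomo~\cite{AN} ruled out $\frac{164}5$ and $\frac{236}7$ for algebras whose
characters span the solution space. Under a similar assumption, Mason, Nagatomo
and Sakai~\cite{MNS} studied the characters for $c=8$ and $16$. These results
concern characters. They do not establish rationality, and they do not identify
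the algebras.

\medskip

In this paper unitarity is the only assumption. Section~2 collects the identities
which we need for the Casimir vectors. In Section~3 we show that every unitary
vertex operator algebra of minimal weight $2$ with $c\leq24$ satisfies
$$\dim V_2\leq\frac{c\,(70c^2+955c+2388)}{2(c^2-55c+748)},$$
with equality if and only if $V_2$ is a conformal $6$-design
(Theorem~\ref{bound}). The right hand side is the value which Matsuo found for
algebras with large symmetry. In Section~4 we prove that for $m=2$ the design
property implies $C_2$-cofiniteness and rationality (Theorem~\ref{rational}).
Section~5 contains the classification (Theorem~\ref{main}), now in the form of a
necessary and sufficient condition. For $m=\frac32$, the value $c=16$ does not
occur. For $m=2$ and $c=8$ or $16$, the algebra is unique up to isomorphism.

\medskip

H\"ohn conjectured that the known examples are the only ones. We do not prove this
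in full, and three questions remain. Two of them are the uniqueness conjectures,
in the unitary case, for the Moonshine module $V^\natural$~\cite{FLM} and the
shorter Moonshine module $V\!B^\natural$ (see~\cite{HM}). The third is whether the
Griess algebra of an extremal self-dual vertex operator algebra with $c=40$ can be
a conformal $4$-design. We show that such an algebra would be neither framed nor a
cyclic orbifold of a lattice vertex operator algebra.

\section{Definitions and basic properties}

Let $V=V_{(0)}\oplus V_{(1)}$ be a unitary vertex operator superalgebra with
$V_0=\C\vac$ and central charge $c>0$; see~\cite{DL,CGH}. Its scalar product
$\la\,.\,,.\,\ra$ is taken antilinear in the first argument. The algebra $V$ is
simple, and it is an orthogonal sum of irreducible highest weight modules for the
Virasoro algebra. We denote by $V_\omega$ the subalgebra generated by the Virasoro
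vector $\omega$, and by $P_k$ the space of primary vectors of weight $k$. For
$v\in V_k$ we write
$$Y(v,z)=\sum_n v_{(n)}z^{-n-1}=\sum_n v_nz^{-n-k},\qquad \o(v)=v_0 .$$

The {\it minimal weight\/} $m$ is the least $k>0$ with $P_k\neq0$. {\it We assume
throughout that $m=\frac32$ or $m=2$.} Then $V_{1/2}=V_1=0$,
$V_2=\C\omega\oplus P_2$ and $V_3=L_{-1}V_2\oplus P_3$.

If $m=2$, then $c\geq1$. Indeed, $\omega$ is then a sum of two commuting Virasoro
vectors (\cite{MN,Mi}, cf.~\cite[Sect.~4.5]{Ho}), and each of them has central
charge at least $\frac12$ by~\cite{FQS}. If $m=\frac32$, then $c\neq\frac12$,
again by~\cite{FQS}. Hence
$$D=(2c-1)(5c+22)(7c+68)$$
is non-zero in both cases.

\medskip

\noindent{\bf Definition} (\cite{Ho}){\bf :} A homogeneous subspace $X$ of a
$V_{(0)}$-module is a {\it conformal $t$-design\/} if $\tr|_X\,\o(v)=0$ for all
$v\in V_{(0)}$ of weight at most $t$ which are orthogonal to $V_\omega$.

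\medskip

Let $p=\dim P_m$. Choose an orthonormal basis $u^1,\dots,u^p$ of $P_m$ with
$(u^i_n)^*=u^i_{-n}$. The {\it Casimir vectors\/} of~\cite{Mat} are
$$\lambda^k=\sum_i u^i_{m-k}u^i\in V_k,\qquad k=0,1,2,\dots$$
One has $\lambda^0=p\vac$, and skew-symmetry gives $\lambda^k\in L_{-1}V$ for odd
$k$. For $n>0$, $v\in V_K$ and $\psi\in P_h$, the Virasoro commutation relations
give
\begin{align}
L_n\lambda^{K+n}&=(K+(n-1)m)\,\lambda^K,\label{rec1}\\
\la\psi,\o(L_{-n}v)\psi\ra&=(-1)^n(K+(n-1)h)\,\la\psi,\o(v)\psi\ra .\label{rec2}
\end{align}
For $w\in P_k$ with $k$ an integer, skew-symmetry also gives
\begin{equation}\label{trace}
\tr|_{P_m}\o(w)=(-1)^k\sum_i\la u^i,u^i_{k-m}w\ra=(-1)^k\la\lambda^k,w\ra .
\end{equation}

\begin{lemma}\label{casimir}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $V_m$ is a conformal $t$-design.
\item[(ii)] $\lambda^k$ is orthogonal to $P_k$ for $0<k\leq t$.
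\item[(iii)] $\lambda^k\in V_\omega$ for $k\leq t$.
\end{itemize}
\end{lemma}
\pf If $v\perp V_\omega$, then $\o(v)\omega\perp V_\omega$ by skew-symmetry. So
in (i) we may replace $V_m$ by $P_m$. By (\ref{rec2}) it suffices to test primary
vectors, and then (\ref{trace}) shows that (i) and (ii) are equivalent. If
$\lambda^j\in V_\omega$ for all $j<k$, then the component of $\lambda^k$
orthogonal to $V_\omega$ is primary by (\ref{rec1}). Hence (ii) implies (iii). The
converse is clear. \eop

On any $V$-module we consider the operators
$$A_n=\sum_i u^i_{-n}u^i_n,\qquad n\in\Z+m .$$
On $V$ itself they are positive semi-definite. Put $\zeta=x/y$ and
$s^{1/2}=\zeta^{1/2}-\zeta^{-1/2}$. The degree preserving part of
$(x-y)^{2m}\sum_iY(u^i,x)Y(u^i,y)$ is
$$\Phi=s^m\sum_nA_n\zeta^n .$$
By locality, $\Phi$ applied to any vector is a Laurent polynomial which is
invariant under $\zeta\mapsto\zeta^{-1}$. It is therefore a polynomial in $s$, and
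we write $\Phi=\sum_{j\geq0}\Phi_js^j$.

We expand $\sum_j\Phi_js^{j-m}$ in descending powers of $\zeta$. The terms $j=0$
and $j=1$ contribute only negative powers. The remaining terms therefore sum to
$A_0+\sum_{n>0}A_n(\zeta^n+\zeta^{-n})$ if $m=2$, and to
$\sum_{n>0}A_n(\zeta^n-\zeta^{-n})$ if $m=\frac32$. For $m=2$ this gives
\begin{equation}\label{modes2}
\Phi_1=A_{-1}-A_1,\qquad \Phi_2=A_0+2\sum_{n>0}A_n,\qquad \Phi_3=\sum_{n>0}n^2A_n .
\end{equation}
For $m=\frac32$, on vectors of $V$ of weight at most $2$, it gives
\begin{equation}\label{modes32}
\Phi_1=A_{-1/2}+A_{1/2},\qquad \Phi_2=A_{1/2}+3A_{3/2},\qquad \Phi_3=A_{3/2}.
\end{equation}

On the other hand, associativity gives $\Phi=\sum_k\o(\lambda^k)(\zeta-1)^k$. This
leads to the usual expansion in conformal blocks, which we recall. For descendants
of a primary vector of weight $k$, define $\gamma_h$ linearly by
$$\gamma_h(L_{-n_1}\cdots L_{-n_r})=\prod_{j=1}^r\bigl(k+(n_j-1)h+n_{j+1}+\dots+n_r\bigr).$$
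For even $K$ let
$$g_K=(\zeta-1)^K\,{}_2F_1(K,K;2K;1-\zeta)
=s^{K/2}\,{}_2F_1\bigl(\tfrac K2,\tfrac K2;K+\tfrac12;-\tfrac s4\bigr).$$
Modulo $s^4$ one has
$$g_0=1,\qquad g_2=s-\tfrac1{10}s^2+\tfrac1{70}s^3,\qquad
g_4=s^2-\tfrac29s^3,\qquad g_6=s^3 .$$

\begin{lemma}\label{blocks}
For $\psi\in P_h$ one has
$$\la\psi,\Phi\psi\ra=\sum_{k\ {\rm even}}\ \sum_w\la w,\lambda^k\ra\la\psi,\o(w)\psi\ra
\sum_Q\frac{\gamma_m(Q)\gamma_h(Q)}{\|Qw\|^2}\,g_{k+N}.$$
Here $w$ runs through an orthonormal basis of $P_k$. The vectors $Qw$ run through
a real orthogonal basis of the quasi-primary descendants of $w$ of even level $N$.
\end{lemma}
\pf Expand the Casimir vectors in the orthogonal basis formed by the vectors
$L_{-1}^rQw$. With $K=k+N$, such a vector has squared norm $r!\,(2K)_r\|Qw\|^2$.
Now apply (\ref{rec1}) and (\ref{rec2}) and sum over $r$. Odd $k$ and odd $K$ do
not contribute, because the Casimir vectors of odd weight lie in $L_{-1}V$. \eop

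For $w=\vac$, the quasi-primary descendants of levels $2$, $4$ and $6$ are as
follows, where $b=70c+29$.
{\small
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|c|c|}\hline
Q&\|Q\vac\|^2&\gamma_h(Q)\\ \hline
Q_2=L_{-2}&\frac c2&h\\
Q_4=L_{-2}^2-\frac35L_{-4}&\frac{c(5c+22)}{10}&h^2+\frac h5\\
Q_6=L_{-3}^2-\frac85L_{-4}L_{-2}-\frac47L_{-6}&\frac{36\,cb}{175}&-\frac2{35}(14h^2+h)\\
Q_6'=L_{-2}^3-\frac95L_{-4}L_{-2}-\frac67L_{-6}+\frac{93}bQ_6&\frac{3cD}{4b}&
h^3+\frac{(42c-57)h^2+(8c-2)h}{b}\\ \hline
\end{array}$$}%
Write the inner sum of Lemma~\ref{blocks} for $w=\vac$ as $\sum_jf_j(h)s^j$. For
$m=2$, the table gives
\begin{equation}\label{f2}
f_1(h)=\frac{4h}c,\qquad f_2(h)=\frac{2h(22h-c)}{c(5c+22)},\qquad
f_3(h)=\frac{4h\,q(h)}D,
\end{equation}
where
$$q(h)=248h^2-31(c+4)h+c^2+7c+4$$
is the polynomial which appears in \cite[Sect.~4.2]{Ho}. In particular,
$q(2)=c^2-55c+748$ and $q(3)=c^2-86c+1864$. For $m=\frac32$, the table gives
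\begin{equation}\label{f32}
\begin{gathered}
f_1(h)=\frac{3h}c,\qquad f_2(h)=\frac{3h(17h-c-1)}{2c(5c+22)},\\
f_3(\tfrac32)=\frac{3(24c^3-660c^2+4066c+245)}{16\,cD}.
\end{gathered}
\end{equation}

\begin{prop}\label{identity}
Assume that $V_m$ is a conformal $6$-design. Let $\psi$ be a vector in a
$V$-module with $L_n\psi=0$ for all $n>0$. Then $\Phi_j\psi=p\,f_j(L_0)\psi$ for
$j\leq3$.
\end{prop}
\pf For $j\leq3$, the operator $\Phi_j$ is a linear combination of the
$\o(\lambda^k)$ with $k\leq6$. These $\lambda^k$ lie in $V_\omega$ by
Lemma~\ref{casimir}. The zero mode of an element of $V_\omega$ acts on $\psi$ as a
polynomial in $L_0$ which does not depend on the module, and (\ref{rec2}) computes
this polynomial. So the calculation in Lemma~\ref{blocks} applies, with only the
term $w=\vac$ present. \eop

\section{A bound for the dimension of the Griess algebra}

Let
$$d(c)=1+\frac D{2q(2)}=\frac{c\,(70c^2+955c+2388)}{2(c^2-55c+748)} .$$
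For $c=8$, $16$, $\frac{47}2$ and $24$, its values are $156$, $2296$, $96256$ and
$196884$.

\begin{theorem}\label{bound}
Let $V$ be a unitary vertex operator algebra of minimal weight $2$ and central
charge $c<\frac12(55-\sqrt{33})=24.62\ldots$. Then $\dim V_2\leq d(c)$. Equality
holds if and only if $V_2$ is a conformal $6$-design.
\end{theorem}

The proof follows the pattern of the linear programming bound for kissing numbers,
with Virasoro blocks in the place of Gegenbauer polynomials.

\medskip

\pf On $P_2$ one has $A_2=1$ and $A_n=0$ for all other $n>0$. So $\Phi_3=4$ on
$P_2$ by (\ref{modes2}). Let $x_k\geq0$ be the squared norm of the projection of
$\lambda^k$ onto $P_k$. We sum the formula of Lemma~\ref{blocks} over
$\psi=u^1,\dots,u^p$, use (\ref{trace}), and take the coefficient of $s^3$. This
gives
\begin{equation}\label{sumrule}
4p=\frac{8q(2)}D\,p^2+\kappa_2x_2+\kappa_4x_4+x_6 .
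\end{equation}
Here $\kappa_k$ is the coefficient of $s^3$ in the inner sum of
Lemma~\ref{blocks} for $w\in P_k$ and $h=m=2$. Let $\beta_{k,N}$ be the sum of
$\gamma_2(Q)^2/\|Qw\|^2$ over level $N$. Then
$$\kappa_4=-\tfrac29+\beta_{4,2},\qquad
\kappa_2=\tfrac1{70}-\tfrac29\beta_{2,2}+\beta_{2,4}.$$

At level $2$ we have $Q=L_{-2}-\frac3{4k+2}L_{-1}^2$ and
$\|Qw\|^2=\frac c2+\frac{k(8k-5)}{2k+1}$. Moreover $\gamma_2(Q)=\frac{11}5$ for
$k=2$, and $\gamma_2(Q)=\frac83$ for $k=4$. Thus
$$\beta_{2,2}=\frac{242}{5(5c+44)},\qquad\beta_{4,2}=\frac{128}{9(c+24)} .$$
For $k=2$, the quasi-primary descendants of level $4$ are spanned by
$$(56L_{-4}-70L_{-3}L_{-1}+28L_{-2}L_{-1}^2-3L_{-1}^4)w,\qquad
(10L_{-2}^2-15L_{-3}L_{-1}+6L_{-4})w .$$
The values of $\gamma_2$ on these two vectors form the row
$\gamma=(116,\,78)$, and their Gram matrix is
$$G=\begin{pmatrix}2016(35c+29)&3024(5c+13)\\
3024(5c+13)&50c^2+4340c+18696\end{pmatrix}.$$
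One has $\det G=20160\,E$ with $E=(5c+44)(c+15)(35c-34)$. This is positive since
$c\geq1$. Hence
$$\beta_{2,4}=\gamma\,G^{-1}\gamma^{T}=\frac{4205c^2+1337966c-650760}{126\,E}.$$
Altogether we obtain
$$\kappa_2=\frac{c\,(5c^2-572c+11220)}{2E},\qquad\kappa_4=\frac{2(40-c)}{9(c+24)} .$$

Both numbers are positive for $1\leq c\leq25$, and $q(2)>0$ in the range of the
theorem. So (\ref{sumrule}) implies $p\leq D/(2q(2))$, with equality exactly if
$x_2=x_4=x_6=0$. The numbers $x_k$ with $k$ odd always vanish. Now apply
Lemma~\ref{casimir}. \eop

\section{Rationality}

In this section, $V$ is a unitary vertex operator algebra of minimal weight $2$
and arbitrary central charge, and $V_2$ is a conformal $6$-design.

\begin{theorem}\label{rational}
The vertex operator algebra $V$ is $C_2$-cofinite and rational. The conformal
weight of every irreducible module not isomorphic to $V$ is a root of $q$.
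\end{theorem}

We derive $C_2$-cofiniteness from positivity, and rationality from the
projectivity of $V$. Dong, Jiao and Xu~\cite[Sect.~3]{DJX2} follow the same outline
for algebras whose Virasoro vector is a positive combination of Virasoro vectors
of regular subalgebras. We have no such subalgebras here and use
Proposition~\ref{identity} instead.

\begin{prop}\label{c2}
$V$ is $C_2$-cofinite.
\end{prop}
\pf Let $C_2(V)$ be the span of all $a_{(-2)}a'$ with $a,a'\in V$, and let $R$ be
the commutative algebra $V/C_2(V)$. The space $C_2(V)$ contains $L_{-1}V$, and it
contains $L_{-n}V$ and $u^i_{-n}V$ for $n\geq3$. In particular
$\lambda^6=\sum_iu^i_{-4}u^i\in C_2(V)$.

Since $\lambda^6\in V_\omega$, it is a combination of $Q_6'\vac$, $Q_6\vac$ and an
element of $L_{-1}V$. The coefficient of $Q_6'\vac$ is
$p\gamma_2(Q_6')/\|Q_6'\vac\|^2=992p/D$, which is not zero. Hence $\omega^3=0$ in
$R$. It is therefore enough to show that $R/\omega R=V/(C_2(V)+L_{-2}V)$ is
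finite-dimensional.

Let $\psi\in V_N$ be a unit vector orthogonal to $C_2(V)+L_{-2}V$. Then $\psi$ is
primary, and $u^i_n\psi=0$ for $n\geq3$. Put $a_n=\la\psi,A_n\psi\ra\geq0$.
Proposition~\ref{identity} and (\ref{modes2}) give
$$p\,f_3(N)=a_1+4a_2\leq2(a_0+2a_1+2a_2)=2p\,f_2(N).$$
The polynomial $f_3$ is cubic with positive leading coefficient, while $f_2$ is
quadratic. Hence $N$ is bounded. \eop

Let ${\cal C}$ be the category of grading-restricted generalized $V$-modules. By
Proposition~\ref{c2} and \cite{Hu1}, it has finitely many simple objects, and all
its objects have finite length. It is a braided tensor category whose tensor
product $\boxtimes$ is right exact.

\begin{lemma}\label{top}
Let $T$ be a generalized $L_0$-eigenspace of a module in ${\cal C}$, with
eigenvalue $h$. Assume that all modes which lower the weight vanish on $T$. Then
$L_0\,q(L_0)=0$ on $T$. If $h=0$, then also $L_{-1}T=0$.
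\end{lemma}
\pf By (\ref{modes2}), $\Phi_3=0$ on $T$. The first claim now follows from
Proposition~\ref{identity}.

Let $h=0$. As $q(0)>0$, we get $L_0=0$ on $T$, and so $A_0=pf_2(0)=0$ on $T$. For
$t\in T$, the vector $w=L_{-1}t$ is a Virasoro highest weight vector of weight $1$
or zero. From $[u_n^i,L_{-1}]=(n+1)u^i_{n-1}$ we obtain $u^i_nw=0$ for $n\geq2$ and
$$u^i_1w=2u^i_0t,\qquad u^i_0w=L_{-1}u^i_0t+u^i_{-1}t .$$
Since $\lambda^2=\frac{4p}c\omega$ and $\lambda^3=\frac12L_{-1}\lambda^2$, the
commutator formula gives $\sum_i[u^i_0,u^i_{-1}]=\frac{2p}cL_{-1}$. With
$y=\sum_iu^i_{-1}u^i_0t$, it follows that
$$A_1w=2y,\qquad A_0w=L_{-1}A_0t+2y+\tfrac{2p}c\,w=A_1w+\tfrac{2p}c\,w .$$
On the other hand, Proposition~\ref{identity} and (\ref{modes2}) give
$A_1w=pf_3(1)w$ and $(A_0+2A_1)w=pf_2(1)w$. Therefore
$$0=\Bigl(3f_3(1)+\frac2c-f_2(1)\Bigr)w=\frac{180\,q(0)}D\,w,$$
and $w=0$. \eop

\noindent{\bf Proof of Theorem~\ref{rational}.} If $t$ is a vector in a module
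with $L_{-1}t=0$, then $v\mapsto v_{(-1)}t$ is a module homomorphism~\cite{Li}. By
Lemma~\ref{top}, an irreducible module is therefore isomorphic to $V$, or its
conformal weight is a root of $q$.

The roots of $q$ have positive sum and positive product, so their real parts are
positive. Hence no module in ${\cal C}$ has a negative weight. Let $M\to V$ be a
surjection in ${\cal C}$, and lift $\vac$ to a vector $t\in M$ of generalized
weight $0$. Lemma~\ref{top} gives $L_{-1}t=0$, so the surjection splits. Thus $V$
is projective in ${\cal C}$.

We now use a theorem of Etingof and Penneys~\cite[Thm.~1.1]{EP}. Consider an
idempotent complete $\C$-linear braided category with finite-dimensional morphism
spaces, whose unit object has only scalar endomorphisms. The theorem says that an
indecomposable object $X$ is rigid if the unit is a direct summand of some
$Y\otimes X$ and $\dim{\rm End}(X^{\otimes n})<n!$ for some $n$.

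Let $X\in{\cal C}$ be simple, with contragredient $X'$. As $V\cong V'$, there is a
non-zero map $X'\boxtimes X\to V$. It is surjective, and hence it splits. Let
$\ell$ bound the length of a tensor product of two simple objects. By right
exactness, $X^{\boxtimes n}$ has length at most $\ell^n$. So
$\dim{\rm End}(X^{\boxtimes n})\leq\ell^{2n}<n!$ for large $n$, and $X$ is rigid.

It follows that ${\rm Hom}(X,-)\cong{\rm Hom}(V,X^*\boxtimes-)$ is exact. Thus all
simple objects are projective, and ${\cal C}$ is semisimple. For a $C_2$-cofinite
vertex operator algebra this is equivalent to rationality (see~\cite{McR}). \eop

We also need the following numerical facts. The two dimension formulae are due to
Matsuo~\cite{Mat} and Tuite~\cite{Tu}.

\begin{lemma}\label{dims}
One has $\dim V_2=d(c)$, $c<44$, and
$\displaystyle\dim P_3=\frac{31c(5c+44)}{3q(3)}\,p$.
\end{lemma}
\pf We apply (\ref{modes2}) and Proposition~\ref{identity} on $P_2$. The equation
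$pf_3(2)=4$ gives $p=D/(2q(2))$. Moreover $A_{-1}=8p/c$ and $A_0=pf_2(2)-2$. Since
$A_0\geq0$, we have $f_2(2)>0$, that is, $c<44$.

On $P_3$, the modes $u^i_n$ with $n\geq2$ vanish, so $A_1=pf_3(3)=6q(3)/q(2)$.
Also $u_1^iP_3\subset P_2$, because $u^i_{-1}\omega=L_{-1}u^i$ is orthogonal to
$P_3$. The projection of $u^i_{-1}u^j$ onto $L_{-1}V_2$ is
$\frac12L_{-1}u^i_0u^j$, which has norm $\|u^i_0u^j\|$. We split
$\sum_{i,j}\|u^i_{-1}u^j\|^2$ according to $V_3=L_{-1}V_2\oplus P_3$ and obtain
$$p\cdot\frac{8p}c=p\,(pf_2(2)-2)+\frac{6q(3)}{q(2)}\dim P_3 .$$
This simplifies to the stated formula. \eop

\section{Classification results}

\subsection{Statement of results}

A vertex operator algebra is {\it strongly rational\/} if it is simple,
self-contragredient, of CFT type, $C_2$-cofinite and rational. It is
{\it self-dual\/} if, in addition, it is its own only irreducible module. For
$c=24$, $32$ or $40$, a self-dual vertex operator algebra is {\it extremal\/} if
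$V_1=0$. Let $\Lambda_8=\sqrt2E_8$, and let $\Lambda_{16}=BW_{16}$ be the
Barnes-Wall lattice.

\medskip

\noindent{\bf Definition:} A strongly rational vertex operator algebra is of
{\it Baby Monster type\/} if $c=\frac{47}2$, its weight one space is zero, and it
has exactly three irreducible modules, of conformal weights $0$, $\frac32$ and
$\frac{31}{16}$.

\medskip

The even part of $V\!B^\natural$ is an example \cite{Ho-dr}.

\begin{theorem}\label{main}
Let $V$ be a unitary vertex operator superalgebra of minimal weight $m=\frac32$ or
$m=2$. Then $V_m$ is a conformal $6$-design if and only if one of the following
holds. In the first two cases $m=\frac32$, and in the others $m=2$ and $V_{(1)}=0$.
\begin{itemize}
\item[(a)] $V$ is the $N=1$ minimal model $L_{7/10}(0)\oplus L_{7/10}(\frac32)$.
\item[(b)] $V_{(0)}$ is of Baby Monster type, and $V_{(1)}$ is its irreducible
module of conformal weight $\frac32$.
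\item[(c)] $V\cong V_{\Lambda_8}^+$ or $V\cong V_{\Lambda_{16}}^+$.
\item[(d)] $V$ is of Baby Monster type.
\item[(e)] $V$ is an extremal self-dual vertex operator algebra with $c=24$ or $32$.
\item[(f)] $V$ is an extremal self-dual vertex operator algebra with $c=40$, and
$V_2$ is a conformal $4$-design.
\end{itemize}
In particular, $V_{(0)}$ is strongly rational.
\end{theorem}

Together with Theorem~\ref{bound}, this gives characterizations in which neither
designs nor finiteness conditions are assumed.

\begin{cor}
Let $V$ be a unitary vertex operator algebra with $V_1=0$. If $c=8$, $16$,
$\frac{47}2$ or $24$, then $\dim V_2$ is at most $156$, $2296$, $96256$ or
$196884$, respectively. If equality holds, then $V$ is isomorphic to
$V_{\Lambda_8}^+$, isomorphic to $V_{\Lambda_{16}}^+$, of Baby Monster type, or
self-dual, respectively. \eop
\end{cor}

\begin{theorem}\label{eight}
Let $V$ be as in Theorem~\ref{main}. Then $V_m$ is a conformal $8$-design if and
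only if $V$ is the algebra in (a) or an extremal self-dual vertex operator algebra
with $c=24$.
\end{theorem}

The necessity in Theorem~\ref{main} is proven in the next two subsections, and the
sufficiency in subsection~\ref{converse}.

\subsection{Minimal weight $2$}\label{min2}

Assume that $V_2$ is a conformal $6$-design, and suppose first that $V=V_{(0)}$.
By Theorem~\ref{rational}, $V$ is strongly rational.

If $V$ is self-dual, then $8$ divides $c$, and $c<44$ by Lemma~\ref{dims}. For
$c=8$ and $16$, the character of $V$ would be $j^{1/3}$ or $j^{2/3}$, contrary to
$V_1=0$. So we are in case (e) or (f).

Let $V$ not be self-dual. The central charge and all conformal weights are
rational~\cite{DLM}. Hence $c\geq1$ is a rational number such that $d(c)$ is a
positive integer and the roots $h_1<h_2$ of $q$ are rational. These numbers are
determined by the two arithmetical lemmas in \cite[Sect.~4.6]{Ho}, and they are
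listed in Table~\ref{list}.

\begin{table}[ht]
\caption{\small Candidates which are not self-dual}\label{list}
\small
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|c|c|c|c|c|c|c|}\hline
c&8&16&\frac{808}{35}&\frac{47}2&\frac{164}5&\frac{236}7&\frac{242}7\\ \hline
\dim V_2&156&2296&63428&96256&90118&63366&49291\\ \hline
h_1,\,h_2&\frac12,1&1,\frac32&\frac{103}{70},\frac{67}{35}&\frac32,\frac{31}{16}&
\frac{11}5,\frac{12}5&\frac{16}7,\frac{17}7&\frac{67}{28},\frac{17}7\\ \hline
\end{array}$$
\end{table}

For $c=\frac{808}{35}$ and $c=\frac{242}7$, Lemma~\ref{dims} gives
$$\dim P_3=\frac{187860\cdot63427}{19\cdot107}\qquad\hbox{and}\qquad
\dim P_3=\frac{30613\cdot49290}{2\cdot17}.$$
Neither number is an integer, so these two cases do not occur.

For the other cases we use that ${\cal C}$ is a modular tensor
category~\cite{Hu2}. All irreducible modules $X\not\cong V$ have positive conformal
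weight $h_X$. Hence the dimension $d_X=S_{0X}/S_{00}$ is at least $1$, with
equality exactly for simple currents \cite{DJX1,DLN}. Let $N_j$ be the sum of
$d_X^2$ over the irreducible modules with $h_X=h_j$. Then $N_j=0$ or $N_j\geq1$.
With $\e(x)=e^{2\pi ix}$, the vacuum entry of the relation $STS=T^{-1}ST^{-1}$ reads
\begin{equation}\label{gauss}
\e(-\tfrac c8)\bigl(1+N_1\e(h_1)+N_2\e(h_2)\bigr)=\sqrt{1+N_1+N_2}.
\end{equation}

\smallskip

{\it The case $c=\frac{164}5$.} The imaginary part of (\ref{gauss}) is
$(N_1-1)\sin\frac\pi5+N_2\sin\frac{3\pi}5=0$. This forces $(N_1,N_2)=(1,0)$. The
real part then becomes $2\cos\frac\pi5=\sqrt2$, which is false.

\smallskip

{\it The case $c=\frac{236}7$.} The imaginary part is
$N_1\sin\frac\pi7=(1-N_2)\sin\frac{3\pi}7$. So $(N_1,N_2)$ is $(0,1)$ or
$(2.24\ldots,0)$. The left hand side of (\ref{gauss}) is then $0.44\ldots$ or
$2.24\ldots$, while the right hand side is $1.41\ldots$ or $1.80\ldots$. Both
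possibilities fail.

\smallskip

{\it The case $c=\frac{47}2$.} Equation (\ref{gauss}) becomes
$(1-N_1)\e(\frac1{16})+N_2=\sqrt{1+N_1+N_2}$. Thus $N_1=1$ and $N_2=2$. There is
exactly one irreducible module of weight $\frac32$. In weight $\frac{31}{16}$ there
is either a single irreducible module or a pair of simple currents. In the second
case, the conformal weights modulo $\Z$ would define a quadratic form on a group of
order $4$ \cite{EMS}. Such a form takes values in $\frac18\Z/\Z$, a contradiction.
Hence $V$ is of Baby Monster type.

\smallskip

{\it The cases $c=8$ and $c=16$.} All twists $\theta_X=\e(h_X)$ are $\pm1$.
Bantay's formula \cite{Ba,NS} for the Frobenius-Schur indicator therefore gives
$$\nu_2(X)=\sum_{Y,Z}N_{YZ}^X\,S_{0Y}S_{0Z}\,\theta_Y^2\theta_Z^{-2}=d_X .$$
The indicator is $\pm1$ if $X\cong X'$, and it is $0$ otherwise. So the irreducible
modules are simple currents and form an elementary abelian $2$-group $A$
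(cf.~\cite{WW}). By (\ref{gauss}), exactly $\frac12(|A|+|A|^{1/2})>1$ of them have
twist $1$. Hence there is an irreducible module $X$ of conformal weight $1$.

The simple current extension $U=V\oplus X$ is a strongly rational vertex operator
algebra~\cite{EMS}. The Lie algebra $U_1=X_1$ is abelian, since its bracket takes
values in $V_1=0$. Let $\alpha^1,\dots,\alpha^r$ be a basis of $U_1$ with
$\alpha^i_1\alpha^j=\delta_{ij}\vac$, and let $(\,.\,,.\,)$ be the normalized
invariant bilinear form of $U$. By skew-symmetry, an element $a\in V_2$ acts on
$U_1$ through the symmetric matrix with entries $(a,\alpha^i_{-1}\alpha^j)$.

Let $a$ run through the orthonormal basis $u^1,\dots,u^p,\sqrt{2/c}\,\omega$ of
$V_2$. Then
$$\sum_a\tr|_{U_1}a_0^2=\sum_{i,j}(\alpha^i_{-1}\alpha^j,\alpha^i_{-1}\alpha^j)=r(r+1).$$
By Proposition~\ref{identity}, the operator $\sum_aa_0^2$ acts on $U_1$ as the
scalar $pf_2(1)+\frac2c$. This scalar is $9$ for $c=8$ and $17$ for $c=16$. Hence
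$r=c$.

No $U$-module has a negative weight, so the effective central charge of $U$ is also
$c$. A strongly rational vertex operator algebra whose Lie rank, central charge and
effective central charge coincide is a lattice vertex operator algebra~\cite{DM}.
Thus $U\cong V_L$ for an even lattice $L$ of rank $c$. The lattice $L$ has no
roots, because $U_1$ is abelian. The involution of $U$ with fixed points $V$ acts
as $-1$ on $U_1$. So it is a lift of $-1$, and all such lifts are conjugate. Hence
$V\cong V_L^+$. Comparing dimensions of $V_2$ shows that $L$ has $240$ vectors of
norm $4$ if $c=8$, and $4320$ if $c=16$.

For $x\in L^*$, the space $V_{L+x}$ is a $V$-module, so its weights lie in
$\frac12\Z$. Hence $\sqrt2L^*$ is even, and the theta series of $L$ is a modular
form of weight $c/2$ for $\Gamma_0(2)$. Such a form is determined by its first
$1+c/8$ coefficients. Therefore $L$ has the same theta series as $\Lambda_c$, and
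in particular $\det L=2^8$.

For $c=8$, the lattice $\sqrt2L^*$ is now even unimodular, so $L\cong\sqrt2E_8$.
For $c=16$, the lattice $L$ has level $2$ and determinant $2^8$, so it lies in the
genus of $\Lambda_{16}$. The only lattice in this genus without vectors of norm $2$
is $\Lambda_{16}$ itself~\cite{SV}. Thus we are in case (c).

\smallskip

Finally, let $V$ be a superalgebra of minimal weight $2$. The preceding arguments
apply to $V_{(0)}$, and they show that no irreducible $V_{(0)}$-module has conformal
weight greater than $2$. All weights of $V_{(1)}$ are at least $\frac52$. Hence
$V_{(1)}=0$.

\subsection{Minimal weight $\frac32$}

Assume that $V_{3/2}$ is a conformal $6$-design. On $V_{3/2}$ one has $A_{3/2}=1$
and $A_{1/2}=0$. Proposition~\ref{identity} and (\ref{modes32}) give
$pf_2(\frac32)=3$ and $pf_3(\frac32)=1$. By (\ref{f32}), these two equations amount
to
$$p=\frac{8c(5c+22)}{3(49-2c)},\qquad(2c-47)(10c-7)(4c+21)=0 .$$

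If $c=\frac7{10}$, then $p=1$. The only unitary highest weights in $\frac12\Z$ at
this central charge are $0$ and $\frac32$ \cite{FQS}. So we are in case (a).

If $c=\frac{47}2$, then $p=4371$. On $V_{3/2}$ we find
$A_{-1/2}=pf_1(\frac32)=837$. On $P_2$ we have $A_{3/2}=0$, and so
$A_{1/2}=pf_2(2)=38$. Moreover $\la\omega,u^i_{-1/2}u^j\ra=\frac32\delta_{ij}$. We
split $\sum_{i,j}\|u^i_{-1/2}u^j\|^2$ according to $V_2=\C\omega\oplus P_2$ and
obtain
$$837\,p=\frac{9p}{2c}+38\dim P_2 .$$
Hence $\dim P_2=96255$, which means that $V_{(0)}$ attains the bound of
Theorem~\ref{bound}. Thus $V_2$ is a conformal $6$-design, and $V_{(0)}$ is of Baby
Monster type by subsection~\ref{min2}. Since $V$ is simple, $V_{(1)}$ is an
irreducible $V_{(0)}$-module. So we are in case (b).

\subsection{The converse and conformal $8$-designs}\label{converse}

In case (a) one has $V_{(0)}=V_\omega$, so $V_{3/2}$ is a conformal $t$-design for
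every $t$. The two algebras in (c) are unitary~\cite{DL} and attain the bound of
Theorem~\ref{bound}. Case (e) is covered by \cite[Thm.~3.1]{Ho}, which gives
$11$-designs for $c=24$ and $7$-designs for $c=32$. For $c=40$, that theorem and
the remark following it show that primary vectors of weight $1$, $2$, $3$, $5$ or
$6$ have trace zero on $V_2$. This settles (f).

In cases (b) and (d), let $w\in V_{(0)}$ be primary of weight $k$ with $0<k\leq6$.
The graded traces of $\o(w)$ on the three irreducible modules form a vector-valued
modular form of weight $k$ \cite{Zhu}. Their leading exponents are at least
$\frac{49}{48}$, $\frac{25}{48}$ and $\frac{46}{48}$, and they are distinct
modulo~$\Z$.

Suppose that exactly $r>0$ of these traces are non-zero. Their modular Wronskian is
then a non-zero holomorphic modular form, with a character, of weight $r(k+r-1)$.
For $r=1$, $2$, $3$, its order at infinity is at least $\frac{25}{48}$,
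$\frac{71}{48}$, $\frac{120}{48}$, respectively. The valence formula bounds this
order by $\frac12$, $\frac76$, $2$, respectively, which is a contradiction. So all
three traces vanish, and $V_m$ is a conformal $6$-design by (\ref{trace}) and
Lemma~\ref{casimir}. The proof of Theorem~\ref{main} is complete.

\medskip

\noindent{\bf Proof of Theorem~\ref{eight}.} We have just seen that the stated
algebras give conformal $8$-designs. Conversely, let $V_m$ be a conformal
$8$-design, and assume that we are not in case (a). By Theorem~\ref{main},
$V_{(0)}$ is $C_2$-cofinite, $c>1$ and $\dim V_2>1$. Under these conditions,
\cite[Thm.~4.2\,(i)]{Ho} gives $c=24$. So we are in case (e). \eop

\subsection{Known examples and the remaining cases}

Cases (b)--(e) correspond to the lattices in Martinet's list for minimal norm $3$
and $4$. These are the shorter Leech lattice, the lattices $\Lambda_8$ and
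$\Lambda_{16}$, the even sublattice of the shorter Leech lattice, and the extremal
even unimodular lattices of rank $24$ and $32$. The known vertex operator
superalgebras in (b), (d) and (e) are $V\!B^\natural$, its even part, $V^\natural$,
and many extremal algebras with $c=32$ \cite[Sect.~3]{Ho}. For $c=\frac{47}2$ and
$c=24$, the sufficiency in Theorem~\ref{main} shows that the design property cannot
distinguish these examples from possible counterexamples to the uniqueness
conjectures.

Case (f) has no counterpart for lattices, and we have not been able to exclude it.
H\"ohn observed that such an algebra contains no Virasoro vector of central charge
$\frac12$. This can be extended as follows.

\begin{prop}
Let $V$ be as in case (f), and let $e\in V_2$ be a real Virasoro vector of central
charge $k>0$. Then $k>2$.
\end{prop}
\pf Put $\mu=k/20$ and $x=e-\frac\mu2\omega\in P_2$. Then $x_0=e_0-\mu$ on $V_2$,
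$\|x\|^2=5\mu(2-\mu)$ and $\la x,x_0x\ra=(2-2\mu)\|x\|^2$.

Matsuo's formulae \cite[Thm.~2.1]{Mat} for traces of up to three operators hold
whenever $V_2$ is a conformal $6$-design \cite[Sect.~2]{Ho}. For $c=40$ and
$\dim V_2=20620$ they give
$$\tr|_{V_2}x_0^2=\tfrac{1308}{37}\|x\|^2,\qquad
\tr|_{V_2}x_0^3=\tfrac{68}{37}\la x,x_0x\ra .$$
The operator $e_0$ is positive semi-definite and has the eigenvalue $2$. Hence
$$\tfrac5{37}\,\mu(2-\mu)(136+1172\mu)=\tr|_{V_2}e_0x_0^2\geq2(2-\mu)^2 .$$
For $\mu<2$ this says $5860\mu^2+754\mu\geq148$, which fails for
$\mu\leq\frac1{10}$. \eop

An isometry of a lattice $L$ preserves a real line or plane. So the fixed point
subalgebra of $V_L$ under a lift of this isometry contains a Virasoro vector of
central charge $1$ or $2$. An algebra in case (f) therefore has no unitary
subalgebra of this kind. In particular, it cannot be obtained from a lattice by a
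cyclic orbifold construction, and it is not framed.

\begin{thebibliography}{DJX2}\small
\bibitem[AN]{AN} Y.~Arike and K.~Nagatomo, {\it Vertex operator algebras with
central charges $164/5$ and $236/7$}, Commun. Number Theory Phys. 14 (2020).
\bibitem[Ba]{Ba} P.~Bantay, {\it The Frobenius-Schur indicator in conformal field
theory}, Phys. Lett. B 394 (1997).
\bibitem[CGH]{CGH} S.~Carpi, T.~Gaudio and R.~Hillier, {\it From vertex operator
superalgebras to graded-local conformal nets and back}, preprint (2023).
\bibitem[DJX1]{DJX1} C.~Dong, X.~Jiao and F.~Xu, {\it Quantum dimensions and
quantum Galois theory}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[DJX2]{DJX2} C.~Dong, X.~Jiao and F.~Xu, {\it On the Haagerup vertex
operator algebras}, arXiv:2611.04778.
\bibitem[DL]{DL} C.~Dong and X.~Lin, {\it Unitary vertex operator algebras},
J. Algebra 397 (2014).
\bibitem[DLM]{DLM} C.~Dong, H.~Li and G.~Mason, {\it Modular-invariance of trace
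functions in orbifold theory and generalized Moonshine}, Comm. Math. Phys. 214 (2000).
\bibitem[DLN]{DLN} C.~Dong, X.~Lin and S.-H.~Ng, {\it Congruence property in
conformal field theory}, Algebra Number Theory 9 (2015).
\bibitem[DM]{DM} C.~Dong and G.~Mason, {\it Rational vertex operator algebras and
the effective central charge}, Int. Math. Res. Not. (2004).
\bibitem[EMS]{EMS} J.~van Ekeren, S.~M\"oller and N.~Scheithauer, {\it Construction
and classification of holomorphic vertex operator algebras}, J. Reine Angew. Math.
759 (2020).
\bibitem[EP]{EP} P.~Etingof and D.~Penneys, {\it Rigidity of non-negligible objects
of moderate growth in braided categories}, arXiv:2412.17681.
\bibitem[FLM]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, {\it Vertex Operator
Algebras and the Monster}, Academic Press, 1988.
\bibitem[FQS]{FQS} D.~Friedan, Z.~Qiu and S.~Shenker, {\it Details of the
non-unitarity proof for highest weight representations of the Virasoro algebra},
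Comm. Math. Phys. 107 (1986).
\bibitem[H\"o1]{Ho-dr} G.~H\"ohn, {\it Selbstduale Vertexoperatorsuperalgebren und
das Babymonster}, thesis, Bonn, arXiv:0706.0236.
\bibitem[H\"o2]{Ho} G.~H\"ohn, {\it Conformal designs based on vertex operator
algebras}, Adv. Math. 217 (2008), arXiv:math/0701626.
\bibitem[HM]{HM} G.~H\"ohn and S.~M\"oller, {\it Classification of self-dual vertex
operator superalgebras of central charge at most $24$}, preprint (2023).
\bibitem[Hu1]{Hu1} Y.-Z.~Huang, {\it Cofiniteness conditions, projective covers and
the logarithmic tensor product theory}, J. Pure Appl. Algebra 213 (2009).
\bibitem[Hu2]{Hu2} Y.-Z.~Huang, {\it Rigidity and modularity of vertex tensor
categories}, Commun. Contemp. Math. 10 (2008).
\bibitem[La]{La} M.~Lalaude-Labayle, {\it On binary linear codes supporting
$t$-designs}, IEEE Trans. Inform. Theory 47 (2001).
\bibitem[Li]{Li} H.~Li, {\it Symmetric invariant bilinear forms on vertex operator
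algebras}, J. Pure Appl. Algebra 96 (1994).
\bibitem[Mar]{Mar} J.~Martinet, {\it Sur certains designs sph\'eriques li\'es \`a
des r\'eseaux entiers}, Monogr. Enseign. Math. 37 (2001).
\bibitem[MNS]{MNS} G.~Mason, K.~Nagatomo and Y.~Sakai, {\it Vertex operator
algebras with central charge $8$ and $16$}, arXiv:1812.06357.
\bibitem[Mat]{Mat} A.~Matsuo, {\it Norton's trace formulae for the Griess algebra of
a vertex operator algebra with larger symmetry}, Comm. Math. Phys. 224 (2001).
\bibitem[McR]{McR} R.~McRae, {\it On rationality for $C_2$-cofinite vertex operator
algebras}, arXiv:2108.01898.
\bibitem[MN]{MN} W.~Meyer and W.~Neutsch, {\it Associative subalgebras of the Griess
algebra}, J. Algebra 158 (1993).
\bibitem[Mi]{Mi} M.~Miyamoto, {\it Griess algebras and conformal vectors in vertex
operator algebras}, J. Algebra 179 (1996).
\bibitem[NS]{NS} S.-H.~Ng and P.~Schauenburg, {\it Frobenius-Schur indicators and
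exponents of spherical categories}, Adv. Math. 211 (2007).
\bibitem[SV]{SV} R.~Scharlau and B.~Venkov, {\it The genus of the Barnes-Wall
lattice}, Comment. Math. Helv. 69 (1994).
\bibitem[Tu]{Tu} M.~Tuite, {\it Exceptional vertex operator algebras and the
Virasoro algebra}, arXiv:0811.4523.
\bibitem[TV]{TV} M.~Tuite and H.~D.~Van, {\it On exceptional vertex operator (super)
algebras}, arXiv:1401.5229.
\bibitem[WW]{WW} Z.~Wan and Y.~Wang, {\it Classification of spherical fusion
categories of Frobenius-Schur exponent $2$}, Algebra Colloq. 28 (2021).
\bibitem[Zhu]{Zhu} Y.~Zhu, {\it Modular invariance of characters of vertex operator
algebras}, J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}

\end{document}
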